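\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill$\blacksquare$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}
\title{Generalised calibrations beyond bi--spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}\noindent
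Gmeiner and Witt obtained generalised calibrations from pairs of spinors and described the calibrated branes by a linear equation. We extend their theorem to a larger class of forms. In every dimension $n$, this class calibrates any two branes which can be calibrated together at all. We then settle the converse. Bi--spinors give all generalised calibrations exactly for $n\leq5$, the larger class does so exactly for $n\leq6$, and for $n\geq7$ no construction of Cauchy--Schwarz type does. We classify the generalised calibrations for $n\leq7$, and we show that all classical calibrations are components of generalised ones if and only if $n\leq7$.

\tableofcontents

\section{Introduction}

This paper studies the relation between spinors and the calibrations which govern D--branes with worldvolume flux. We enlarge the known spinorial construction and determine in which dimensions it is exhaustive.

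Let $(T,g)$ be a Euclidean space of dimension $n$. An {\em isotropic pair} $(L,\F)$ is an oriented $k$--plane $j_L:L\hookrightarrow T$, with volume form $\varpi_L$, together with a $2$--form $\F$ on $L$. Following~\cite{ko05},~\cite{masm05} and~\cite{gmwi06}, an even or odd form $\rho$ is a {\em generalised calibration} if
\begin{equation}\label{cal}
[e^{-\F}\wedge j_L^*\rho]^k\leq\sqrt{\det(j_L^*g-\F)}\,\varpi_L
\end{equation}
for all isotropic pairs, with equality for at least one. The pairs which give equality are {\em calibrated}. The right hand side is the Dirac--Born--Infeld energy density. For $\F=0$ and homogeneous $\rho$, (\ref{cal}) is the inequality of Harvey and Lawson~\cite{hala82}.

The basic source of examples is the spinor criterion of Gmeiner and Witt \cite[Theorem 3.6]{gmwi06}, which extends work of Dadok and Harvey~\cite{daha93}. For unit spinors $\Psi_L,\Psi_R$, the forms $\Re[\Psi_L\otimes\Psi_R]^{ev,od}$ satisfy~(\ref{cal}), and equality is a linear relation between $\Psi_L$ and $\Psi_R$. The calibrations of~\cite{ko05},~\cite{masm05} and the mirror associator and Cayley identities of~\cite{kaya21} also belong to geometries defined by spinors. We know of no earlier converse or classification.

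Our first result strengthens the spinor criterion in every dimension.
\begin{itemize}
\item One may replace the Clifford action of any number of mutually orthogonal $2$--planes by arbitrary orthogonal complex structures, which need not commute with anything. The resulting {\em ordered bi--spinor forms} still satisfy~(\ref{cal}), and equality is still a linear equation (Theorem~\ref{main}).
\item Two isotropic pairs have a common calibration if and only if their angles satisfy $\theta_m\leq\theta_1+\ldots+\theta_{m-1}$, and then an ordered bi--spinor form calibrates both (Theorem~\ref{angle}). For $n\geq6$ this condition has non--empty interior, whereas bi--spinors reach only a set of measure zero.
\end{itemize}
One would like every generalised calibration to arise in such a way. We decide this for all $n$, and also whether the generalised theory contains the classical one. Some statements hold up to {\em translation}, that is, up to Clifford multiplication by $Pin(T)$.
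\begin{itemize}
\item Every generalised calibration is a convex combination of the forms of Gmeiner and Witt if and only if $n\leq5$ (Theorem~\ref{converse}).
\item Every generalised calibration is a translate of an ordered bi--spinor form if and only if $n\leq6$. For $n\geq7$, the $G_2$--invariant calibration $1+\frac12\star\varphi$ is not of Cauchy--Schwarz type in the sense of Definition~\ref{classes} (Theorem~\ref{converse}).
\item For $n\leq7$, all generalised calibrations are nevertheless described by two explicit inequalities between quadratic forms on $\R^7$ (Theorem~\ref{seven}).
\item Every classical calibration is a homogeneous component of a generalised one if and only if $n\leq7$ (Theorem~\ref{extend}).
\end{itemize}
We do not classify generalised calibrations for $n\geq8$. Besides Theorem~\ref{main}, we prove there a second sufficient condition with optimal constants (Theorem~\ref{fourform}). The theorems on energy minimisation and T--duality in~\cite{gmwi06} are stated for arbitrary calibrations, so they apply to the new ones.

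Several ideas come from classical calibrated geometry. The use of quaternions is due to Nance~\cite{na87}. Theorem~\ref{main} takes the place of Morgan's torus lemma in her argument (cf.~\cite{mo85},~\cite{dhm88}). Theorem~\ref{angle} extends the angle criterion of Morgan, Nance and Lawlor~\cite{la89} to branes with flux and of unequal dimension; for branes without flux see also~\cite{afs98}. Our classification parallels that of $3$--forms on $\R^6$ and $\R^7$ in~\cite{daha83},~\cite{mo85} and~\cite{hamo86}. Sum of squares identities for calibrations go back to~\cite{hala82}, and Rostalski, Sanyal and Sturmfels studied the corresponding semidefinite relaxations~\cite{ro10}.

Section~\ref{setup} rewrites~(\ref{cal}) in the Clifford algebra. Section~\ref{ordered} introduces ordered bi--spinors and treats branes at angles. Section~\ref{low} contains the classification and the converse. Section~\ref{homog} deals with the completion of homogeneous forms.

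\section{Generalised calibrations}\label{setup}

\subsection{Basic setup}

A $B$--field is absorbed by putting $\F=F-j_L^*B$ and replacing $\rho$ by $e^{-B}\wedge\rho$, so we take $B=0$. We identify $\Lambda^*T^*$ with the Clifford algebra $\Cl(T)$, where $v\cdot v=-|v|^2$. Let $x\mapsto\widehat x$ be the anti--automorphism with $\widehat v=-v$. The inner product on forms is $(x,y)=[\widehat xy]^0$. The group $Pin(T)$ consists of the products of unit vectors, and its elements satisfy $\widehat\sigma\sigma=1$.

The symbols $\varpi_1,\varpi_2,\ldots$ always denote volume forms of mutually orthogonal oriented $2$--planes. They commute and square to $-1$. We write
\[
\varpi_I=\prod_{j\in I}\varpi_j,\qquad\tau(\theta)=\prod_j(\cos\theta_j+\sin\theta_j\,\varpi_j).
\]
By the normal form of an orthogonal map, each element of $Pin(T)$ is $\pm\tau(\theta)$ or $\pm\tau(\theta)e$ for suitable planes and a unit vector $e$ orthogonal to them. The next lemma is a version of \cite[Propositions 3.3 and 3.5]{gmwi06}.

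\begin{lem}
There is a surjection $(L,\F)\mapsto\sigma_{L,\F}$ from isotropic pairs onto $Pin(T)$ such that $\sigma_{L,0}=\varpi_L$ and, for all $\rho$,
\[
[e^{-\F}\wedge j_L^*\rho]^k=(\rho,\sigma_{L,\F})\sqrt{\det(j_L^*g-\F)}\,\varpi_L.
\]
\end{lem}

\begin{prf}
For $L=0$ the orientation is a sign, and $\sigma_{L,\F}=\pm1$. Otherwise write $\F=\sum f_j\varpi_j$, with $\varpi_L=\varpi_1\cdots\varpi_l$ or $\varpi_1\cdots\varpi_le$. Put
\[
\sigma_{L,\F}=\prod_j\frac{\varpi_j-f_j}{\sqrt{1+f_j^2}},
\]
multiplied by $e$ in the second case. The formula follows from $e^{-\F}=\prod(1-f_j\varpi_j)$ and $\det(j_L^*g-\F)=\prod(1+f_j^2)$.

For surjectivity, start from the normal form. Let $L$ be spanned by the planes with $\sin\theta_j\neq0$, and by $e$ if it occurs. Take $f_j=-\cot\theta_j$ and absorb the sign into the orientation of $L$.
\end{prf}

\noindent Hence an even or odd form is a generalised calibration if and only if its {\em comass}
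\[
\|\rho\|^*=\max_{\sigma\in Pin(T)}(\rho,\sigma)
\]
equals $1$. We say that it calibrates $\sigma$ if $(\rho,\sigma)=1$. From now on ``calibration'' means generalised calibration. The {\em translates} $a\rho b$, with $a,b\in Pin(T)$, have the same comass as $\rho$.

\begin{lem}\label{basic}
{\rm(i)} If $T'\subset T$ and $\rho\in\Cl(T')$, then the comass of $\rho$ is the same in $T'$ and in $T$.

\noindent{\rm(ii)} Every calibration has a translate $1+\Omega+\rho_6+\rho_8+\ldots$, where $\deg\rho_j=j$ and the $4$--form $\Omega$ satisfies $(\Omega,F\wedge F)\leq|F|^2$ for all $2$--forms $F$.
\end{lem}

\begin{prf}
(i) We may assume $T'=e^\perp\neq0$. Rotations in planes through $e$ move $e$ to any unit vector. So each $\sigma\in Pin(T)$ is $\sigma'(\cos\theta+\sin\theta\,ve)$ with $\sigma'\in Pin(T')$ and $v\in T'$ a unit vector. Then $(\rho,\sigma)=\cos\theta\,(\rho,\sigma')$.

(ii) Translate so that $1$ is calibrated, and evaluate on the curve in $Spin(T)$ given by $\exp(sF)=1+sF+\frac{s^2}2(F\wedge F-|F|^2)+O(s^3)$.
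\end{prf}

\subsection{Bi--spinors and the Cauchy--Schwarz inequality}

An {\em orthogonal module} is a finite--dimensional real Euclidean $\Cl(T)$--module on which $T$ acts skew--symmetrically. The adjoint of $x$ is then $\widehat x$.

\begin{definition}\label{classes}
{\rm(i)} A {\em bi--spinor form} is the even or odd part of a form $\rho$ defined by $(\rho,x)=\langle\Psi_L,x\Psi_R\rangle$, for unit vectors $\Psi_L,\Psi_R$ of an orthogonal module.

\noindent{\rm(ii)} An even or odd form $\rho$ is of {\em Cauchy--Schwarz type} if there are a Euclidean space $V$, a unit vector $\Psi\in V$ and a linear map $\Phi:\Cl(T)\to V$ such that
\[
|\Phi(\sigma)|=1\quad\mbox{and}\quad(\rho,\sigma)=\langle\Psi,\Phi(\sigma)\rangle
\]
for all $\sigma\in Pin(T)$ of the same parity as $\rho$.
\end{definition}

\noindent Both classes are invariant under translation, and both are convex (take direct sums). The forms $\Re[\Psi_L\otimes\Psi_R]^{ev,od}$ of~\cite{gmwi06} are bi--spinor forms, with the charge conjugation absorbed into $\Psi_L$. Conversely, decomposing the complexified module into irreducible and then chiral pieces writes any bi--spinor form as a convex combination of them.

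Condition (ii) isolates what the proof of the spinor criterion uses, namely the map $\Phi(x)=x\Psi_R$. It says that $1-(\rho,\sigma)^2$ is a sum of squares of linear forms in $\sigma$.

\begin{rmk}
A bi--spinor form has comass at most $1$, but the bound need not be attained, contrary to the last clause of \cite[Theorem 3.6]{gmwi06}. For $n=7$, a real spinor $\Psi_R$ and $\Psi_L=i\Psi_R$, the even form vanishes.
\end{rmk}

\section{Ordered bi--spinors}\label{ordered}

\subsection{The extended spinor criterion}

Fix an orthogonal splitting $T=T_0\oplus P_1\oplus\ldots\oplus P_r$, where $P_j$ is a $2$--plane with orthonormal basis $p_j,q_j$ and $\varpi_j=p_jq_j$. Every $x\in\Cl(T)$ has a unique orthogonal expansion
\[
x=\sum_{S,I\subset\{1,\ldots,r\}}p_S\,x_{S,I}\,\varpi_I,\qquad x_{S,I}\in\Cl(T_0).
\]
Products such as $p_S$ are taken in increasing order of the indices. Let $\Delta$ be an orthogonal $\Cl(T_0)$--module, and let $J_1,\ldots,J_r$ be {\em any} orthogonal complex structures on $\Delta$. Put
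\[
\Phi_S(x)=\sum_Ix_{S,I}J_I\in{\rm End}(\Delta).
\]

\begin{definition}
For unit vectors $\Psi_L,\Psi_R\in\Delta$, define $\rho$ by $(\rho,x)=\langle\Psi_L,\Phi_\emptyset(x)\Psi_R\rangle$. We call $\rho^{ev}$ and $\rho^{od}$ {\em ordered bi--spinor forms}.
\end{definition}

\noindent For $r=0$ these are the bi--spinor forms, and the following theorem is then the spinor criterion.

\begin{thm}\label{main}
For every $\sigma\in Pin(T)$,
\begin{equation}\label{identity}
1-(\rho,\sigma)=\frac12\big|\Psi_L-\Phi_\emptyset(\sigma)\Psi_R\big|^2+\frac12\sum_{S\neq\emptyset}\big|\Phi_S(\sigma)\Psi_R\big|^2.
\end{equation}
The forms $\rho^{ev,od}$ are of Cauchy--Schwarz type and satisfy~(\ref{cal}). An isotropic pair of the corresponding parity gives equality if and only if
\[
\Psi_L=\Phi_\emptyset(\sigma_{L,\F})\Psi_R.
\]
\end{thm}

\begin{prf}
All assertions follow once we show that $\sum_S|\Phi_S(\sigma)\Psi|^2=1$ for every unit vector $\Psi$. With $M_{IK}=\sum_S\widehat{\sigma_{S,I}}\,\sigma_{S,K}\in\Cl(T_0)$, we have
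\begin{equation}\label{gram}
\sum_S|\Phi_S(\sigma)\Psi|^2=\sum_{I,K}\langle J_I\Psi,M_{IK}J_K\Psi\rangle.
\end{equation}
Regard the subsets $I$ as the standard basis of $(\R^2)^{\otimes r}$. We claim that the matrix $M$ has real entries and lies in $(\odot^2\R^2)^{\otimes r}$.

Let $Y_j$ be right multiplication by $\varpi_j$. Let $Z_j$ be the automorphism of $\Cl(T)$ induced by the reflection $q_j\mapsto-q_j$, and put $X_j=Y_jZ_j$. In the expansion above, these operators act only on the $j$--th factor of $(\R^2)^{\otimes r}$, by the matrices
\[
Y=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $w=w_1\otimes\ldots\otimes w_r$ be a word in $1,X,Y,Z$, and let $\beta$ be a monomial in an orthonormal basis of $T_0$. Then
\begin{equation}\label{coeff}
\sum_{I,K}w_{IK}[M_{IK}\beta]^0=\big(\sigma,w(\sigma)\beta\big).
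\end{equation}
On elements of fixed parity, $Z_jx=\pm q_jxq_j$ and $X_jx=\pm q_jxp_j$. Suppose that $w$ has $d$ letters $X$ or $Z$, and $y$ letters $Y$. Then $w(\sigma)\beta=\pm\alpha\sigma\beta'$, where $\alpha$ and $\beta'$ are monomials of degree $d$ and $d+2y+\deg\beta$ respectively. The right hand side of~(\ref{coeff}) is $\pm[\widehat\sigma\alpha\sigma\beta']^0$. Conjugation by $\sigma$ preserves degrees, so this vanishes unless $y=0$ and $\beta=1$. The words form an orthogonal basis of the real matrices, and the claim follows.

The space $(\odot^2\R^2)^{\otimes r}$ is spanned by the matrices $\bigotimes_jv_jv_j^{tr}$ with $v_j=(\cos\theta_j,\sin\theta_j)$. Such a matrix has trace $1$, and on it the right hand side of~(\ref{gram}) takes the value
\[
\big|(\cos\theta_1+\sin\theta_1J_1)\cdots(\cos\theta_r+\sin\theta_rJ_r)\Psi\big|^2=1.
\]
By linearity, (\ref{gram}) equals ${\rm Tr}\,M=|\sigma|^2=1$.
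\end{prf}

\begin{ex}
Let $u_1,\ldots,u_r$ be unit imaginary quaternions. Take $\Delta=\Cl(T_0)\otimes\Hq$ and $\Psi_L=\Psi_R=1\otimes1$, and let $J_j$ be left multiplication by $u_j$. We obtain the calibration
\[
\nu_u=\sum_I\Re(u_I)\,\varpi_I,\qquad\big(\nu_u,\tau(\theta)\big)=\Re\prod_j(\cos\theta_j+u_j\sin\theta_j).
\]
This is the counterpart of Nance's forms~\cite{na87}. For $u=(i,j,-k)$ it is $1+\varpi_1\varpi_2\varpi_3$.

By taking tensor products, the product $\rho$ of $l$ such forms on mutually orthogonal $6$--planes is again an ordered bi--spinor form. It has $(\rho,\rho)=2^l$, and it acts on every orthogonal module with norm $2^{l/2}$. So $\rho$ is not $\lambda$ times a bi--spinor form for any $0<\lambda<2^{l/2}$.
\end{ex}

\subsection{Branes at angles}

Let $n\geq2$ and $m=[n/2]$. Let $\sigma,\sigma'\in Pin(T)$ belong to two isotropic pairs whose dimensions have the same parity, and write $\widehat\sigma\sigma'=\tau(\theta)$. By reversing orientations of planes and adding $\pi$ to pairs of angles, we arrange that
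\[
0\leq\theta_1\leq\ldots\leq\theta_m\leq\pi-\theta_{m-1}\qquad(\theta_0=0).
\]

\begin{thm}\label{angle}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] Some calibration calibrates both pairs.
\item[\rm(ii)] A translate of some $\nu_u$ calibrates both pairs.
\item[\rm(iii)] $\theta_m\leq\theta_1+\ldots+\theta_{m-1}$.
\end{itemize}
A bi--spinor form calibrating both exists if and only if $\sum\pm\theta_j\in2\pi\Z$ for some choice of signs.
\end{thm}

\begin{prf}
Translate so that $\sigma=1$. Clearly (ii) implies (i).

Assume (i) and put $h(x)=(\rho,\tau(x))$. In each variable separately, $h$ has the form $A\cos(x_j-c)$ with $0\leq A\leq1$. Therefore $\arccos h$ is $1$--Lipschitz in each variable. Since $h(\theta)=1$, we have $h(\theta_1,\ldots,\theta_{m-1},x)=\cos(x-\theta_m)$. Together with $h(0)=1$ this gives
\[
\theta_m=\arccos h(\theta_1,\ldots,\theta_{m-1},0)\leq\theta_1+\ldots+\theta_{m-1}.
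\]

Assume (iii). The case $m=1$ is trivial. For $m\geq2$ consider the function $f=\Re\prod_{j<m}(\cos\theta_j+u_j\sin\theta_j)$ on the connected space $(S^2)^{m-1}$. It takes all the values $\cos(\sum_{j<m}\pm\theta_j)$. The alternating sum $\theta_{m-1}-\theta_{m-2}+\ldots$ lies in $[0,\theta_m]$, so $f\geq\cos\theta_m$ somewhere.

Now turn the minus signs into plus signs one at a time. The sum grows in steps of at most $2(\pi-\theta_m)$, and by (iii) it ends at a value of at least $\theta_m$. So it meets $[\theta_m,2\pi-\theta_m]$, where $f\leq\cos\theta_m$. Hence $f=\cos\theta_m$ at some point. There we can choose $u_m$ so that the product of all $m$ factors is $1$. Then $\nu_u$ calibrates $1$ and $\tau(\theta)$.

Finally, a bi--spinor form calibrates both if and only if $\Psi_L=\Psi_R=\tau(\theta)\Psi_R$. The eigenvalues of $\tau(\theta)$ on orthogonal modules are the numbers $\exp(i\sum\pm\theta_j)$.
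\end{prf}

\begin{ex}
Let $(M,\omega)$ be a compact K\"ahler threefold. Consider a positively oriented point and the pair $(M,f\omega)$, with $f$ constant. They have $\sigma=1$ and $\sigma'=\tau(\theta,\theta,\theta)$, where $\cot\theta=-f$ and $0<\theta<\pi$. For $\theta>\pi/2$ the normalised angles are $(\pi-\theta,\pi-\theta,\theta)$. So (iii) holds exactly for $f\leq1/\sqrt3$.

In this range, average a common calibration over $U(3)$. The result is a polynomial in $\omega$ with constant coefficients, hence a closed form on $M$. Integrating~(\ref{cal}) shows that the union of the two branes minimises the energy among all positive combinations of branes with the same total charge. Bi--spinors prove this only for $f=1/\sqrt3$, the supersymmetric value for the D0--D6 system~\cite{wi02}.
\end{ex}

\section{Low dimensions}\label{low}

\subsection{Dimension six}

By Lemma~\ref{basic}, a calibration on $\R^6$ has a translate
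\begin{equation}\label{six}
\rho=1+\star\beta+t\,\vol,\qquad\beta=\lambda_1\varpi_1+\lambda_2\varpi_2+\lambda_3\varpi_3,\quad\vol=\varpi_1\varpi_2\varpi_3.
\end{equation}
The trilinear inequality in (ii) below also governs classical $3$--forms on $\R^6$~\cite{daha83},~\cite{mo85}. We include its solution for completeness.

\begin{prp}\label{propsix}
For a form~(\ref{six}) the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\rho$ is a calibration.
\item[\rm(ii)] $(\rho,\tau(\theta))\leq1$ for all $\theta$, where $\tau$ is formed with the planes in~(\ref{six}).
\item[\rm(iii)] $|\beta|^2\leq3$ and $|\beta|^2+2\lambda_1\lambda_2\lambda_3+t^2\leq1$.
\item[\rm(iv)] $\rho$ is an ordered bi--spinor form.
\end{itemize}
\end{prp}

\begin{prf}
Let $Q$ be the symmetric matrix with $Q_{ii}=1$ and $Q_{ij}=-\lambda_k$ for $\{i,j,k\}=\{1,2,3\}$. Its principal $2\times2$ minors sum to $3-|\beta|^2$, and $\det Q=1-|\beta|^2-2\lambda_1\lambda_2\lambda_3$. So (iii) says that $Q\geq0$ and $t^2\leq\det Q$.

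Trivially (i) implies (ii), and (iv) implies (i) by Theorem~\ref{main}.

Assume (ii). The Hessian at $\theta=0$ is $-Q$, so $Q\geq0$. Write $(a,b,c)=(Q_{12},Q_{13},Q_{23})$, $x=\cot\theta_2$ and $y=\cot\theta_1$. Maximising over $\theta_3$ gives
\[
(xy-a)^2+(t-bx-cy)^2\leq(1+x^2)(1+y^2)\qquad\mbox{for all }x,y.
\]
The quartic terms cancel, so this means
\[
\begin{pmatrix}1-b^2&a-bc&tb\\a-bc&1-c^2&tc\\tb&tc&1-a^2-t^2\end{pmatrix}\geq0.
\]
The determinant of this matrix is $(1-a^2)(\det Q-t^2)$. If $|a|<1$, we get $t^2\leq\det Q$. If $|a|=1$, the last diagonal entry gives $t=0$. This proves (iii).

Assume (iii), and choose $u_1,u_2,u_3\in\Im\Hq$ with Gram matrix $Q$. Then $\Re(u_iu_j)=\lambda_k$ and $\Re(u_1u_2u_3)=\pm\sqrt{\det Q}$. So $\rho$ is a convex combination of $\nu_u$ and $\nu_{-u}$. It is the ordered bi--spinor form with $\Delta=\Hq\oplus\Hq$, $J_j=u_j\oplus-u_j$ and $\Psi_L=\Psi_R=(\sqrt\mu,\sqrt{1-\mu})$, for a suitable $\mu\in[0,1]$.
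\end{prf}

\subsection{Dimension seven}

A $3$--form $\psi$ on $\R^7$ determines two quadratic forms,
\[
A_\psi(e)=|e\llcorner\psi|^2,\qquad C_\psi(e)\,\vol=\frac16(e\llcorner\psi)\wedge(e\llcorner\psi)\wedge\psi.
\]
The second is the one which defines the metric of a $G_2$--structure.

\begin{thm}\label{seven}
The calibrations on $\R^7$ are precisely the translates of the forms
\[
\rho=1+\star\psi+\star v,\qquad\psi\in\Lambda^3,\quad v\in\Lambda^1,
\]
which satisfy
\begin{equation}\label{crit}
A_\psi\leq3g\qquad\mbox{and}\qquad A_\psi+2C_\psi+v\otimes v\leq g.
\end{equation}
\end{thm}

\begin{prf}
Lemma~\ref{basic} gives the shape of $\rho$. Every element of $Spin(7)$ lies in $Spin(e^\perp)$ for some unit vector $e$. So $\rho$ is a calibration if and only if all its restrictions to hyperplanes are.

Orient $e^\perp$ by $e\wedge\vol_e=\vol$, and let $\star_e$ be its Hodge operator. Then
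\[
\rho_{|e^\perp}=1+\star_e\beta+(v,e)\,\vol_e,\qquad\beta=e\llcorner\psi.
\]
Here $|\beta|^2=A_\psi(e)$. Since $\beta\wedge\beta\wedge\psi=e\wedge\beta^3$, we also have $\lambda_1\lambda_2\lambda_3=C_\psi(e)$. By Proposition~\ref{propsix}, $\rho_{|e^\perp}$ is a calibration if and only if~(\ref{crit}) holds on $e$.
\end{prf}

\noindent By Lemma~\ref{basic}\,(i), this covers all $n\leq7$. The calibrated pairs are found by applying Theorem~\ref{main} in the hyperplanes $e^\perp$.

\begin{ex}
Let $\varphi$ be the $G_2$--invariant $3$--form, so that $|\varphi|^2=7$, and $e\llcorner\varphi=\varpi_1+\varpi_2+\varpi_3$ with $\vol_e=\varpi_1\varpi_2\varpi_3$ for each unit vector $e$. Then $A_\varphi=3g$ and $C_\varphi=g$. Hence $1+s\star\varphi$ is a calibration exactly for $-1\leq s\leq\frac12$. The endpoint $s=-1$ is the bi--spinor form used in~\cite{gmwi06}. The other endpoint provides the counterexample below.
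\end{ex}

\subsection{The converse of the spinor criterion}

\begin{thm}\label{converse}
{\rm(i)} Every calibration on $\R^n$ is a bi--spinor form if and only if $n\leq5$.

\noindent{\rm(ii)} For $n\leq6$, every calibration is a translate of an ordered bi--spinor form.

\noindent{\rm(iii)} For $n\geq7$, the calibration $1+\frac12\star\varphi$, with $\star\varphi\in\Lambda^4\R^7$, is not of Cauchy--Schwarz type. In particular, it is not a convex combination of translates of ordered bi--spinor forms.
\end{thm}

\begin{prf}
(i) Let $n\leq5$. Every $4$--form is then decomposable. So a calibration has a translate $1$ or $1+\lambda\xi$, with $\xi$ a unit decomposable $4$--form and $|\lambda|\leq1$. Take the module $\Cl(T)$. The choice $\Psi_L=\Psi_R=1$ gives the form $1$. Since $\widehat\xi=\xi$ and $\xi^2=1$, the choice $\Psi_L=\Psi_R=(1\pm\xi)/\sqrt2$ gives $1\pm\xi$. Convexity does the rest.

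For $n\geq6$, the form $1+\varpi_1\varpi_2\varpi_3$ calibrates $1$ and $\varpi_1\varpi_2\varpi_3$. No bi--spinor form does so, because $(\varpi_1\varpi_2\varpi_3)^2=-1$.

(ii) This follows from (i) and Proposition~\ref{propsix}.

(iii) The form $\rho=1+\Omega$, with $\Omega=\frac12\star\varphi$, is a calibration on $\R^n$ by the example above and Lemma~\ref{basic}\,(i). Cauchy--Schwarz type passes to subspaces, so we may take $n=7$.

Suppose that $\Phi$ is as in Definition~\ref{classes}, and put $H(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for even forms $x,y$. Then
\begin{equation}\label{H}
H(x,x)\geq(\rho,x)^2\mbox{ for all }x,\qquad H(\sigma,\sigma)=1\mbox{ for }\sigma\in Spin(7).
\end{equation}
These conditions are convex and $G_2$--invariant, so after averaging we may assume that $H$ is $G_2$--invariant. The semi--definite form $H-\rho\otimes\rho$ vanishes at $1$, whence $H(1,\cdot)=(\rho,\cdot)$.

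Put $G=H-(\cdot\,,\cdot)$. For a $2$--form $F=\sum f_j\varpi_j$, the exterior exponential $e^F=\prod(1+f_j\varpi_j)$ is a multiple of an element of $Spin(7)$. Thus $G(e^F,e^F)=0$. Since $F^4=0$, the parts of degree two and four in $F$ read
\begin{equation}\label{parts}
H(F,F)=|F|^2-(\Omega,F^2),\qquad\frac14G(F^2,F^2)+\frac13H(F,F^3)=0,
\end{equation}
where all powers are exterior powers.

Recall the decomposition $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ into irreducible $G_2$--modules, with $\Lambda^2_7=\{e\llcorner\varphi\}$. For $F=e\llcorner\varphi$ and $|e|=1$ we have $F^2=2\star_eF$, so $(\Omega,F^2)=|F|^2$. By~(\ref{parts}), the semi--definite form $H$ vanishes on $\Lambda^2_7$, and therefore $H(\Lambda^2_7,\cdot)=0$. Also $H(\Lambda^2_{14},\Lambda^6)=0$ by Schur's lemma, as $\Lambda^6\cong\R^7$. So~(\ref{parts}) gives $G(F^2,F^2)=0$ for all $F$.

We deduce that $G$ vanishes on $\Lambda^4$. The map $F\mapsto F^2$ from $\Lambda^2e^\perp$ to $\Lambda^4e^\perp$ is a local diffeomorphism at any symplectic form. So $G$ vanishes on $\Lambda^4e^\perp=\star(e\wedge\Lambda^2)$ for every $e$. Hence the multilinear function
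\[
G\big(\star(v_1\wedge v_2\wedge v_3),\star(v_4\wedge v_5\wedge v_6)\big)
\]
vanishes whenever $v_1=v_4$, and it is therefore alternating in all six arguments. Exchanging the two triples is an odd permutation, while $G$ is symmetric. So this function is zero.

Now~(\ref{H}) gives $|\Omega|^2=H(\Omega,\Omega)\geq|\Omega|^4$. This contradicts $|\Omega|^2=7/4$.
\end{prf}

\section{Completing homogeneous forms}\label{homog}

\subsection{Classical calibrations}

A $k$--form $\phi$ is a {\em classical calibration} if its maximum on unit decomposable $k$--vectors is $1$. If $\phi$ is the degree $k$ component of a generalised calibration $\rho$, then $\rho$ calibrates $(L,0)$ for every plane $L$ calibrated by $\phi$.

We use Brickman's theorem~\cite{br61}: for $d\geq3$, the image of the unit sphere of $\R^d$ under a pair of real quadratic forms is a convex subset of $\R^2$.

\begin{thm}\label{extend}
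Every classical calibration on $\R^n$ is a homogeneous component of a generalised calibration if and only if $n\leq7$.
\end{thm}

\begin{prf}
{\em The case $n\leq7$.} By inclusion and restriction we may take $n=7$. After multiplying by $\vol$, we may take $k\leq3$. For $k\leq1$ put $\rho=\phi$.

For $k=2$ we have $\phi=\sum\lambda_j\varpi_j$ with $|\lambda_j|\leq1$, and we put $\rho=\Im\prod(1+i\lambda_j\varpi_j)$. This is a convex combination of the same expressions with $\lambda_j=\pm1$. Theorem~\ref{main} applies to those, with $J_j=\pm i$.

For $k=3$ we show that $\rho=\phi+s\,\vol$ is a calibration for some $s\in[-1,1]$. Let $\xi=e_1e_2e_3$ be calibrated by $\phi$, let $P$ be its plane, and put $N=P^\perp$, oriented by $\vol=\xi\wedge\vol_N$. Since $\xi$ is a critical point,
\[
\phi=\xi+\sum e_i\wedge\omega_i+\gamma,\qquad\omega_i\in\Lambda^2N,\quad\gamma\in\Lambda^3N.
\]
The translate $\xi\rho$ equals $1+\star\psi+\star v$, where
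\[
\psi=s\xi+\sum e_i\wedge\eta_i,\qquad\eta_i=-\star_N\omega_i,\qquad v\in N.
\]
The rotation $Id_P\oplus-Id_N$ fixes $\psi$ and $v\otimes v$. So the quadratic forms in~(\ref{crit}) are block diagonal, and it suffices to check~(\ref{crit}) on unit vectors of $N$ and of $P$.

Let $e\in N$. Then $e\llcorner\psi\in P\otimes(N\cap e^\perp)$. By the singular value decomposition, this $2$--form is diagonalised by planes $\varpi_j=p_jq_j$ with $p_j\in P$ and $q_j\in N\cap e^\perp$. For these planes,
\[
\xi\tau(\theta)=\pm\prod_j(\cos\theta_j\,p_j-\sin\theta_j\,q_j)
\]
is a unit decomposable $3$--vector. Hence $(\xi\rho,\tau(\theta))=(\phi,\xi\tau(\theta))\leq1$. By Proposition~\ref{propsix}, (\ref{crit}) holds on $e$, for every $s$.

Let $e\in P$, and write $\eta(e)=\sum(e,e_i)\eta_i=\mu_1\varpi_1+\mu_2\varpi_2$ with $\varpi_1\varpi_2=\vol_N$. Evaluating $\phi$ on $e\wedge\varpi_j$ shows that $|\mu_j|\leq1$. So the first inequality of~(\ref{crit}) holds. The second reads $s^2+\mu_1^2+\mu_2^2+2s\mu_1\mu_2\leq1$. With $r_\pm=(1\pm s)/2$ and $n_\pm(e)=(\mu_1\pm\mu_2)^2/4$, it becomes
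\begin{equation}\label{need}
r_+n_+(e)+r_-n_-(e)\leq r_+r_-.
\end{equation}
The functions $n_\pm$ are quadratic forms on $P$: they are half the squared norms of the self--dual and anti--self--dual parts of $\eta(e)$. On the unit sphere, $\sqrt{n_+}+\sqrt{n_-}=\max|\mu_j|\leq1$.

If $n_+$ or $n_-$ vanishes identically, take $r_-=0$ or $r_+=0$ respectively. Otherwise, consider the image $K$ of the unit sphere of $P$ under $(n_+,n_-)$, which is convex by Brickman's theorem. Let $(a_+,a_-)\in K$ maximise $\sqrt{n_+}+\sqrt{n_-}$, with value $\kappa\leq1$. Both $a_\pm$ are positive, since the square root has infinite slope at $0$. The first order condition gives $n_+/\sqrt{a_+}+n_-/\sqrt{a_-}\leq\kappa$ on $K$. With $r_\mp=\sqrt{a_\pm}/\kappa$ we get $n_+/r_-+n_-/r_+\leq\kappa^2\leq1$, which is~(\ref{need}).

\medskip

{\em The case $n\geq8$.} Consider
\[
\phi=\varpi_1\varpi_2+(\varpi_1+\varpi_2)\varpi_3+(\varpi_1-\varpi_2)\varpi_4.
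\]
This is a complex line form in the terminology of~\cite{dhm88}. We recall why it is a classical calibration. After enlarging the ambient space, take principal angles with respect to the plane $P_1$ of $\varpi_1$. Any unit decomposable vector of degree at least two becomes
\[
(\cos a\,p+\sin a\,u)\wedge(\cos b\,q+\sin b\,u')\wedge\zeta.
\]
Here $p,q$ is an orthonormal basis of $P_1$, and $u\wedge u'\wedge\zeta$ is a product of orthonormal vectors of $P_1^\perp$. Let $\alpha,\beta$ be forms on $P_1^\perp$ of classical comass at most $1$. The value of $\varpi_1\wedge\alpha+\beta$ on this vector is at most $|\cos a\cos b|+|\sin a\sin b|\leq1$. By induction, a homogeneous form $\sum c_I\varpi_I$ has classical comass $\max|c_I|$.

Now let $\rho$ be any even form with degree $4$ component $\phi$ and degree $0$ component $\rho_0$. The mean of $(\rho,\tau(\theta))$ and $(\rho,\tau(-\theta))$ equals
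\[
\frac{\rho_0+9}8\ \mbox{ for }\theta=\frac\pi3(1,1,1,0),\qquad\frac{\rho_0-9}8\ \mbox{ for }\theta=\frac\pi3(-1,1,0,1).
\]
Hence $\|\rho\|^*\geq9/8$.
\end{prf}

\subsection{Four--forms}

The necessary condition $(\Omega,F\wedge F)\leq|F|^2$ of Lemma~\ref{basic} is the Bogomolny bound behind the instanton equations of~\cite{cdfn83}. Under a lower bound it is also sufficient, in every dimension. The resulting family contains $1+\frac12\star\varphi$, so it goes beyond Cauchy--Schwarz type.

\begin{thm}\label{fourform}
If a $4$--form $\Omega$ satisfies
\[
-2|F|^2\leq(\Omega,F\wedge F)\leq|F|^2\qquad\mbox{for all }F\in\Lambda^2,
\]
then $1+\Omega$ is a calibration. The upper bound is necessary. For $n\leq7$ it implies the lower bound, and for $n\geq8$ the constant $-2$ cannot be lowered.
\end{thm}

\begin{prf}
Fix planes $\varpi_j$, and put $Q_{jj}=1$ and $Q_{ij}=-(\Omega,\varpi_i\varpi_j)$. For $F=\sum x_j\varpi_j$ we have $|F|^2-(\Omega,F\wedge F)=x^{tr}Qx$. So the hypothesis says that $0\leq Q\leq3$ for every choice of planes. For $n\leq7$ there are at most three planes, and $Q\geq0$ implies $Q\leq{\rm Tr}\,Q\leq3$.

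Write $Q$ as the Gram matrix of unit vectors $u_j$. Then $\sum(u_j,w)^2\leq3$ for all unit vectors $w$. By continuity it suffices to evaluate $1+\Omega$ on $\tau(\theta)$ with all $f_j=\tan\theta_j$ finite. We orient and order the planes so that $f_1\geq f_2\geq\ldots\geq0$, and we append zeros if necessary. With $\ell=|\sum f_ju_j|$, we must show that
\begin{equation}\label{goal}
\Big|1+\frac12\big(|f|^2-\ell^2\big)\Big|\leq\prod_j\sqrt{1+f_j^2}.
\end{equation}

Let $k\in\{0,1,2\}$ be minimal such that $f_{k+1}^2\leq c^2:=\frac1{3-k}\sum_{j>k}f_j^2$, with $c\geq0$. Then $f_j\geq c$ for $j\leq k$. Put $h=(f_1,\ldots,f_k,c,\ldots,c)\in\R^3$. We have $|h|=|f|$, and $(h_j^2)$ majorises $(f_j^2)$. Concavity of $\log(1+x)$ gives $\prod(1+h_j^2)\leq\prod(1+f_j^2)$.

For a unit vector $w$ put $z_j=|(u_j,w)|\leq1$. If $c>0$, then
\[
f_jz_j\leq f_j-\frac c2+\frac c2z_j^2\quad(j\leq k),\qquad f_jz_j\leq\frac{f_j^2}{2c}+\frac c2z_j^2\quad(j>k).
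\]
Summing gives $\sum f_jz_j\leq h_1+h_2+h_3$, which is also clear if $c=0$. Hence $\ell\leq h_1+h_2+h_3$. If $k\geq1$, the choice $w=u_1$ gives $\ell\geq2f_1-\sum f_jz_j\geq h_1-h_2-h_3$. For $k=0$ this lower bound is trivial.

There are therefore unit imaginary quaternions $v_1,v_2,v_3$ with $|\sum h_jv_j|=\ell$. The expression inside the modulus in~(\ref{goal}) is the mean of $\Re\prod(1+h_jv_j)$ and $\Re\prod(1-h_jv_j)$. Both have modulus at most $\prod\sqrt{1+h_j^2}$, which proves~(\ref{goal}).

For optimality, take $\Omega_\varepsilon=-\frac12\omega\wedge\omega$ with $\omega=\varpi_1+\varpi_2+\varpi_3+\varepsilon\varpi_4$ and $0<\varepsilon<1$. This is the degree $4$ component of a convex combination of the calibrations $\nu_{(i,i,i,\pm i)}$, so the upper bound holds. Since $\Omega_0$ lives on $\R^6$, the lower bound holds with the constant $-2-O(\varepsilon)$. At $\theta=\frac{2\pi}3(1,1,1,0)$, the function $(1+\Omega_\varepsilon,\tau(\theta))$ has value $1$, and its derivative in $\theta_4$ is $-3\sqrt3\,\varepsilon/8\neq0$. So $\|1+\Omega_\varepsilon\|^*>1$.
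\end{prf}

\begin{rmk}
For $n\geq8$ we do not know whether the upper bound alone implies that $1+\Omega$ can be completed to a calibration by terms of higher degree.
\end{rmk}

\end{document}
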